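# One corrector for the diffusion limit of the one-species Vlasov–Maxwell–Boltzmann system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the diffusion limit theorem of Chen, Yang and Zhong, with no spectral analysis of the kinetic operator. One explicit corrector yields both the uniform dissipation and the fluid equations. Under the original hypotheses, the solution equals the fluid limit plus an explicit linear wave, up to a kinetic initial layer and an error $O(\varepsilon(1+t)^{-5/8})$. This removes a factor $|\ln\varepsilon|^4$ and a loss in the time exponent. We also show that the originally stated initial-layer bound $(1+t/\varepsilon)^{-1}$ is false for some admissible data. The sharp exponent is $27/28$, and half a derivative more restores the exponent $1$.

## 1. Introduction

### 1.1 The problem

Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$, $\langle y\rangle=(1+|y|^2)^{1/2}$, $w=\langle v\rangle$ and $\gamma=\sqrt{2/3}$. The hard-sphere collision operators are
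$$\Gamma(u_1,u_2)=\int_{\mathbb R^3\times\mathbb S^2}|(v-v_*)\cdot e|\sqrt{M(v_*)}\,\big(u_1(v')u_2(v_*')-u_1(v)u_2(v_*)\big)\,dv_*\,de$$
and $Lu=\Gamma(\sqrt M,u)+\Gamma(u,\sqrt M)$, where $v',v_*'$ are the post-collisional velocities. The orthogonal projection onto $\ker L$ is
$$P_0f=(n+m\cdot v)\sqrt M+q\chi,\qquad \chi=(|v|^2-3)\sqrt{M/6},$$
and $P_1=1-P_0$.

For $U=(f,E,B)$ put $PU=(P_0f,E,B)$, which we identify with $(n,m,q,E,B)$, and put $P^\perp=1-P$. A function $h(v)$ is identified with $(h,0,0)$. For $x\in\mathbb R^3$ and $0<\varepsilon\le1$, the system is
$$\partial_tU=\varepsilon^{-2}Lf+\varepsilon^{-1}TU+Nf+\varepsilon^{-1}\Gamma(f,f),\qquad \operatorname{div}E=n,\quad \operatorname{div}B=0,\tag{1}$$
where
$$TU=(-v\cdot\nabla f+E\cdot v\sqrt M,\ \operatorname{curl}B-m,\ -\operatorname{curl}E),\qquad N=\tfrac12v\cdot E-(E+v\times B)\cdot\nabla_v .$$
The datum $U_0$ always satisfies the two constraints in (1).

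We write $|\cdot|$ for the norm of $L^2_v\times\mathbb C^3\times\mathbb C^3$. The spaces $L^p$, $H^k$ and $W^{k,p}$ refer to $x$, and $\|\cdot\|$ is the $L^2$ norm. With $\partial^\alpha_\beta=\partial_x^\alpha\partial_v^\beta$, put
$$\|U\|_{X^k}=\sum_{|\alpha|+|\beta|\le k}\|w\partial^\alpha_\beta f\|+\|(E,B)\|_{H^k}.$$

The limit $V=(n,m,q,E,B)$ solves the Navier–Stokes–Maxwell–Fourier system
$$\begin{gathered}
\operatorname{div}m=0,\quad E=\nabla(n+\gamma q),\quad \operatorname{curl}B=m,\quad \operatorname{div}E=n,\quad \operatorname{div}B=0,\\
\partial_t(m-\Delta^{-1}m)-\kappa_0\Delta m+\nabla p=nE+m\times B-m\cdot\nabla m,\\
\partial_t(q-\gamma n)-\kappa_1\Delta q=\gamma m\cdot E-\tfrac53m\cdot\nabla q .
\end{gathered}\tag{2}$$
Here $\kappa_0=-(L^{-1}(v_1v_2\sqrt M),v_1v_2\sqrt M)$ and $\kappa_1=-(L^{-1}P_1(v_1\chi),v_1\chi)$. The initial value is fixed by the first line of (2) and by requiring that
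$$\vartheta=q-\gamma n\quad\text{and}\quad\Omega=B+\operatorname{curl}m\quad\text{are the same for }V(0)\text{ and }U_0.\tag{3}$$

We call $U_0$ *well prepared* if $P_1f_0=0$ and $U_0$ satisfies the first line of (2). Then $V(0)=U_0$ and $\|U_0\|_{X^6}\approx\|U_0\|_{H^6}$.

### 1.2 Previous results

Global solutions near $M$ were constructed by Guo [8] and Strain [15] for two species, and by Duan [5] for one species. The one-species decay rate $t^{-3/8}$ is due to Duan [5] for the linearized system and to Li, Yang and Zhong [11] for the nonlinear one.

The spectral approach to the Navier–Stokes limit goes back to Bardos and Ukai [2]. See [7] for a general theory and [17] for the two-species system. The papers [12, 16] use energy methods for a different one-species scaling, in which Maxwell's equations are not singular.

To our knowledge, the only convergence rates for (1) are those of Chen, Yang and Zhong [4, Theorem 1.2]. For $\|U_0\|_{X^6}+\|U_0\|_{L^1}\le\delta_0$ and small $\varepsilon,\sigma>0$, that theorem states
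$$\|U_\varepsilon-V\|_{L^\infty}\le C\delta_0\big(\varepsilon|\ln\varepsilon|^4(1+t)^{-(5-\sigma)/8}+(1+t/\varepsilon)^{-1}\big),\tag{4}$$
and, for well-prepared data,
$$\|U_\varepsilon-V\|_{L^\infty}\le C\delta_0\,\varepsilon(1+t)^{-(5-\sigma)/8}.\tag{5}$$

Condition (3) gives the initial value used in the proof in [4], written there as $Y_1(0)P_AU_0$. The introduction of [4] instead takes $m(0)$ to be the Leray projection of $m_0$. The two agree for well-prepared data. In general, Theorem 1 shows that (3) is the correct one.

### 1.3 Results

Define the linear wave $O_\varepsilon$ by
$$\widehat{O_\varepsilon}(t,\xi)=\sum_{\omega_j\ne0}e^{(i\omega_j/\varepsilon-b_j)t}\,\Pi_jP\widehat{U_0}(\xi),$$
with the explicit $\omega_j,b_j,\Pi_j$ of Section 3.1.

**Theorem 1.** *There are $\delta_0,c,C>0$ with the following property. If $\delta=\|U_0\|_{X^6}+\|U_0\|_{L^1}\le\delta_0$ and $0<\varepsilon\le1$, then (1) and (2)–(3) have unique global solutions $U_\varepsilon$ and $V$, and*
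$$\|U_\varepsilon-V-O_\varepsilon\|_{L^\infty}\le C\delta\varepsilon(1+t)^{-5/8}+Ce^{-ct/\varepsilon^2}\|P_1f_0\|_{H^3}.\tag{6}$$
*Moreover, $\|U_\varepsilon-V\|_{L^\infty}$ is at most:*

* *(a) $C\delta\varepsilon(1+t)^{-5/8}$, if $U_0$ is well prepared;*
* *(b) $C\delta\varepsilon(1+t)^{-5/8}+C\delta(1+t/\varepsilon)^{-27/28}$, in all cases;*
* *(c) $C\delta\varepsilon(1+t)^{-5/8}+C(\delta+\delta')(1+t/\varepsilon)^{-1}$, if $PU_0$ has finite norm $\delta'$ in $H^{13/2}$ or in $W^{1,1}$.*

Part (a) is (5) with $\sigma=0$. By (6), estimate (4) holds for a datum exactly when the explicit function $O_\varepsilon$ obeys the same bound. Thus (6) yields (4) in every case in which (4) is true. It is not always true.

**Theorem 2.** *Let $k\ge6$ and $\theta>\theta_k=\frac32\cdot\frac{k-3/2}{k+1}$. There are arbitrarily small data $U_0\in X^6\cap L^1\cap H^k$ such that $V=0$, under either choice of initial value, and*
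$$\sup_{\tau\ge1}\ \tau^\theta\liminf_{\varepsilon\to0}\|U_\varepsilon(\varepsilon\tau)\|_{L^\infty}=\infty .$$

Since $\theta_6=27/28<1$, estimate (4) fails as printed. Since $\theta_{13/2}=1$, both $27/28$ in (b) and $13/2$ in (c) are sharp. The gap in [4] is in the proof of Lemma 3.3, which uses an embedding $L^1\cap H^3\subset W^{5/2,p}$ that fails for $p$ near $1$.

### 1.4 What is simpler

The proof in [4] uses resolvent estimates, expansions of nine low-frequency and four high-frequency kinetic eigenvalues and their eigenfunctions, a decomposition of the semigroup, and two orders of semigroup approximation. None of this is needed here. We use two algebraic facts instead.

1. One corrector, built from the linear Euler–Maxwell matrix, gives both hypocoercivity and the fluid equations with an $O(\varepsilon)$ remainder (Lemma 3).
2. The effect of the waves on the slow variables is, to leading order, $\varepsilon$ times a time derivative (identity (35)).

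We also prove the uniform energy estimates, which [4] states without proof. Propositions 7 and 8 include the existence and decay statements of [4, Theorem 1.1]. No result of [4] is used.

The corrector combines the Chapman–Enskog correction, as in [1], with the compensating matrix of Shizuta and Kawashima [14]. Frequency-wise Lyapunov functionals and time-weighted energies were used for this system in [5, 6]. The energy method is Guo's [8, 9]. Removing oscillations by integration by parts in time is classical [13].

## 2. Standard tools

Constants never depend on $\varepsilon$, $t$ or $\xi$.

**Collision operators** (see [1, 3, 8, 9]). The operator $L$ is self-adjoint, commutes with $O(3)$, and satisfies $-(Lu,u)\gtrsim|w^{1/2}P_1u|^2$. For a function $\nu\approx w$, the operator $L+\nu$ is compact and $w(L+\nu)w^{-1}$ is bounded. In particular, $wL^{-1}P_1$ is bounded. We have $P_0\Gamma(u,u)=0$, and $\Gamma(u,u)=-\frac12L(u^2/\sqrt M)$ if $u\in\ker L$. For $l\ge-1$,
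$$|w^l\partial_\beta\Gamma(u_1,u_2)|\lesssim\sum_{\beta_1+\beta_2\le\beta}\big(|w^{l+1}\partial_{\beta_1}u_1||\partial_{\beta_2}u_2|+|\partial_{\beta_1}u_1||w^{l+1}\partial_{\beta_2}u_2|\big),\tag{7}$$
$$-(\partial_\beta Lu,w^2\partial_\beta u)\ge c|w^{3/2}\partial_\beta u|^2-C\sum_{\beta'<\beta}|w^{3/2}\partial_{\beta'}u|^2-C|u|^2.\tag{8}$$

We recall why these hold. After substituting $v_*=v+y$, Leibniz' rule applies to $\Gamma$. Then (7) follows from Cauchy–Schwarz, the invariance of $dv\,dv_*$ under collisions, and $w(v)\le w(v')+w(v_*')$. The same argument bounds $[\partial_\beta,L]$. Since $w^{1/2}(L+\nu)w^{-3/2}$ is compact, Ehrling's lemma gives $|w^{1/2}(L+\nu)\partial_\beta u|\le\eta|w^{3/2}\partial_\beta u|+C_\eta|u|$ for every $\eta>0$. This gives (8).

**Klein–Gordon dispersion** [10, Theorem 1]. Let $\Delta_\lambda$, $\lambda\in2^{\mathbb Z}$, be Littlewood–Paley projections with symbols $\varphi(|\xi|/\lambda)$. If $\omega=(1+c_0|\xi|^2)^{1/2}$ with $c_0>0$, then
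$$\|e^{i\tau\omega}\Delta_\lambda F\|_{L^\infty}\lesssim|\tau|^{-3/2}\langle\lambda\rangle^{5/2}\|F\|_{L^1}.\tag{9}$$

**Elementary integrals.** Put
$$s=|\xi|,\qquad \zeta=\min(s,1),\qquad p_t=e^{-c\zeta^2t}+\zeta e^{-c\zeta^4t}.$$
Splitting at $s=1$ gives, for $i\ge0$,
$$\begin{gathered}
\|\langle s\rangle^{-2}\zeta^ie^{-c\zeta^4t}\|_{L^2_\xi}\lesssim\langle t\rangle^{-\frac38-\frac i4},\qquad
\|\langle s\rangle^{-2}\zeta^ip_t\|_{L^2_\xi}\lesssim\langle t\rangle^{-\frac58-\frac i4},\\
\|\langle s\rangle^ip_t\hat F\|_{L^1_\xi}\lesssim\langle t\rangle^{-1}\|F\|_{L^1\cap H^{i+2}}.
\end{gathered}\tag{10}$$

The symbol $*$ denotes convolution in time over $[0,t]$. For $a,b>0$ we have $\langle t\rangle^{-a}*\langle t\rangle^{-b}\lesssim\langle t\rangle^{-\min(a,b,a+b-1)}$, with at most a logarithmic loss if $a$ or $b$ equals $1$. An integrable singularity of one factor at $t=0$ does not change this. Also $e^{-ct/\varepsilon^2}*\langle t\rangle^{-a}\lesssim\varepsilon^2\langle t\rangle^{-a}$.

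## 3. The corrector

In this section $\xi\ne0$ is fixed, $\nabla=i\xi$, and hats are omitted. We work in the Hilbert space of those $U$ with $i\xi\cdot E=n$ and $\xi\cdot B=0$. It is preserved by $P$, $L$ and the skew-adjoint operator $T$. Throughout the paper, $W=PU$ and $g=P^\perp U$.

### 3.1 The fluid modes

On the nine-dimensional range of $P$, define
$$A=PTP,\qquad D=JTP,\qquad\text{where } J=PTL^{-1}P^\perp .$$
The matrix $A$ is skew-adjoint, and $D$ is self-adjoint with $(DW,W)=-(L^{-1}P^\perp TW,P^\perp TW)$. Using the $O(3)$ invariance of $L$ to compute $D$, we have
$$\begin{aligned}
AW&=(-\operatorname{div}m,\ E-\nabla(n+\gamma q),\ -\gamma\operatorname{div}m,\ \operatorname{curl}B-m,\ -\operatorname{curl}E),\\
(DW,W)&=\kappa_0\big(s^2|m|^2+\tfrac13|\xi\cdot m|^2\big)+\kappa_1s^2|q|^2 .
\end{aligned}\tag{11}$$

The table lists the eigenvectors of $A$, with eigenvalues $i\omega_j$, and the quotients $b_j=(DW,W)/|W|^2$. Here $y\perp\xi$ is arbitrary. Each entry is checked by substitution in (11).

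| mode | $\omega_j$ | $(n,m,q,E,B)$ | $b_j$ |
|---|---|---|---|
| thermal | $0$ | $(-\gamma s^2,0,1+s^2,i\gamma\xi,0)$ | $\frac{3\kappa_1s^2(1+s^2)}{3+5s^2}$ |
| Langmuir | $\pm\sqrt{1+5s^2/3}$ | $(-s,\omega_j\xi/s,-\gamma s,i\xi/s,0)$ | $\frac23\kappa_0s^2+\frac{\kappa_1s^4}{3+5s^2}$ |
| magnetic | $0$ | $(0,i\xi\times y,0,0,y)$ | $\frac{\kappa_0s^4}{1+s^2}$ |
| light | $\pm\sqrt{1+s^2}$ | $(0,y,0,i\omega_jy,-i\xi\times y)$ | $\frac{\kappa_0s^2}{2(1+s^2)}$ |

Let $\Pi_j$ be the six corresponding orthogonal projections, and write $W_j=\Pi_jW$. Then $\Pi_jD\Pi_j=b_j\Pi_j$ and $b_j\lesssim s^2$. The first two rows span the longitudinal sector, and the last two span the transverse sector. The matrix $D$ preserves each sector. Within a sector, $|\omega_j-\omega_k|\ge\langle s\rangle$ for $j\ne k$.

Let $\Pi=\Pi_{\rm th}+\Pi_{\rm mag}$ be the projection onto $\ker A$. The inner products of $W$ with the thermal and magnetic vectors are $(1+s^2)\vartheta$ and $\Omega\cdot\bar y$. Hence $\Pi W=0$ if and only if $\vartheta=\Omega=0$, and $|W_{\rm mag}|=|\Omega|/\langle s\rangle$.

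Put $\bar D=\sum_jb_j\Pi_j$ and $a^2=(\bar DW,W)$. The table shows that
$$a^2\gtrsim s^2|P_0f|^2+\zeta^2|W-W_{\rm mag}|^2+\zeta^4|W|^2.\tag{12}$$

### 3.2 The key identity

Define
$$\mathcal C=KP-J,\qquad K=\sum_{\substack{j\ne k\\ \text{same sector}}}\frac{\Pi_jD\Pi_k}{i(\omega_k-\omega_j)} .$$

**Lemma 3.** *With $R=(KPT-JT+AJ)P^\perp$,*
$$\mathcal CL=-PTP^\perp,\qquad \mathcal CT-A\mathcal C=-\bar DP+R.\tag{13}$$
*Moreover, with $w^{-1}$ acting on $f$ only,*
$$\begin{gathered}
|\Pi_jTg|\lesssim\sqrt{b_j}\,|g|,\qquad |\Pi_jRg|\lesssim\sqrt{b_j}\,(s+|\omega_j|)|g|,\\
|\Pi_j\mathcal CU|\lesssim\sqrt{b_j}\,|w^{-1}U|,\qquad|\mathcal CU|\lesssim a+s|g|.
\end{gathered}\tag{14}$$

*Proof.* The identities follow from $JL=PTP^\perp$, $JTP=D$ and $KA-AK=D-\bar D$.

By (11), $|P^\perp TW|\lesssim s(|m|+|q|)\lesssim(DW,W)^{1/2}$. So $P^\perp T\Pi_j$ and $wL^{-1}P^\perp T\Pi_j$ have norm $O(\sqrt{b_j})$. Taking adjoints gives the first bound in (14), and also $|\Pi_jJU|\lesssim\sqrt{b_j}|w^{-1}f|$.

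Since $D\ge0$, Cauchy–Schwarz gives $|\Pi_jD\Pi_k|\le\sqrt{b_jb_k}$. Hence $|\Pi_jKW|\lesssim\sqrt{b_j}\,a/\langle s\rangle$. The other bounds follow because $a\lesssim s|W|$ and $|w^{-1}Tg|\le s|g|$. ∎

The operator $\Lambda=\varepsilon^{-2}L+\varepsilon^{-1}T$ is dissipative and is a bounded perturbation of multiplication by $-\varepsilon^{-2}\nu-i\varepsilon^{-1}v\cdot\xi$. It therefore generates a contraction semigroup. Consider
$$\partial_tU=\Lambda U+h,\qquad h=h_1+\varepsilon^{-1}h_2,\quad (h_1,\sqrt M)=0,\quad P_0h_2=0.\tag{15}$$
Apply $P$ and $\varepsilon\mathcal C$ to (15) and use (13):
$$\begin{aligned}
(\partial_t-\varepsilon^{-1}A)W&=\varepsilon^{-1}PTg+Ph,\\
(\partial_t-\varepsilon^{-1}A)\,\varepsilon\mathcal CU&=-\varepsilon^{-1}PTg-\bar DW+Rg+\varepsilon\mathcal Ch .
\end{aligned}\tag{16}$$

*Adding* these equations cancels the singular term and gives the fluid equation. For $Y=W+\varepsilon\mathcal CU$,
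$$(\partial_t-\varepsilon^{-1}A+\bar D)Y=Ph_1-Jh_2+\varepsilon\mathcal Ch_1+\rho,\tag{17}$$
where $\rho=Rg+\varepsilon\bar D\mathcal CU$. By (14),
$$|\Pi_j\rho|\lesssim\sqrt{b_j}\,(s+|\omega_j|)\big(|g|+\varepsilon\sqrt{b_j}\,|U|\big).\tag{18}$$

*Pairing* the same two equations gives the dissipation.

**Lemma 4.** *Let $I=\varepsilon\langle\varepsilon s\rangle^{-2}\operatorname{Re}(\mathcal CU,W)$ and $d=\varepsilon^{-2}|g|^2+\langle\varepsilon s\rangle^{-2}a^2$. Then $|I|\lesssim|U|^2$, and solutions of (15) satisfy*
$$I'+\tfrac12\langle\varepsilon s\rangle^{-2}a^2\lesssim\varepsilon^{-2}|g|^2+\langle s\rangle^{-2}|w^{-1}h_1|^2+|w^{-1}h_2|^2.\tag{19}$$
*For a small fixed $\eta>0$, the functional $\Phi=|U|^2+\eta I\approx|U|^2$ satisfies*
$$\Phi'+cd\lesssim|h_1||f|+|h_1|^2+|h_2|^2.\tag{20}$$

*Proof.* The bound on $I$ follows from $|\mathcal CU|\lesssim s|U|$. When we differentiate $\operatorname{Re}(\varepsilon\mathcal CU,W)$ using (16), the terms containing $A$ cancel. By (14),
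$$\tfrac{d}{dt}\operatorname{Re}(\varepsilon\mathcal CU,W)+a^2\lesssim a\big((\varepsilon^{-1}+s)|g|+\varepsilon|w^{-1}h|\big)+(a+s|g|)\big(s|g|+\varepsilon|w^{-1}h|\big).$$
Apply Young's inequality, divide by $\langle\varepsilon s\rangle^2$, and use $\varepsilon\langle s\rangle\le\langle\varepsilon s\rangle$. This gives (19). Adding a small multiple of (19) to
$$\tfrac12\tfrac d{dt}|U|^2+c\varepsilon^{-2}|g|^2\le|h_1||f|+\varepsilon^{-1}|h_2||g|$$
gives (20). ∎

**Lemma 5.** *For $s\le1$ we have $|e^{t\Lambda}Z|\lesssim e^{-cs^4t}|Z|$. If the $B$-component of $Z$ vanishes, then $|e^{t\Lambda}Z|\lesssim p_t|Z|$.*

*Proof.* Let $U=e^{t\Lambda}Z$. By (12), $d\gtrsim s^4\Phi$. So (20) gives the first claim, and also $\int_0^\infty d\,dt\lesssim|Z|^2$.

Suppose the $B$-component of $Z$ vanishes. Then $|Y_{\rm mag}(0)|\lesssim s|Z|$. By (18), $|\Pi_{\rm mag}\rho|\lesssim s\sqrt{b_{\rm mag}\,d}$. Duhamel's formula for (17) and Cauchy–Schwarz in time give $|Y_{\rm mag}(t)|\lesssim s|Z|$, and hence $|W_{\rm mag}(t)|\lesssim s|Z|$.

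Now (12) and (20) give $\Phi'+cs^2\Phi\lesssim s^4|Z|^2$. Therefore $|U(t/2)|\lesssim(e^{-cs^2t}+s)|Z|$. Apply the first claim on $[t/2,t]$. ∎

## 4. Uniform bounds

Let $k\ge4$. We use two sets of indices,
$$\mathcal I_k=\{(\alpha,\beta):|\alpha|+|\beta|\le k\},\qquad \mathcal I_k'=\{(\alpha,\beta)\in\mathcal I_k:|\alpha|<k\}.$$
For either set $\mathcal I$, put $[u]_l^2=\sum_{\mathcal I}\eta^{|\beta|}\|w^l\partial^\alpha_\beta u\|^2$, where $\eta>0$ is small and fixed.

Products are estimated by $H^i\cdot H^{2-i}\subset L^2$ for $i=0,1,2$. In each product below, the two factors carry at most $k+1$ derivatives in total. One factor is controlled to order $k$, and the other to order at least $k-1$. So the two extra $x$-derivatives are available. Energy identities are justified by the usual regularization.

**Lemma 6.** *Suppose $\|(E,B)\|_{H^k}$ is small and*
$$\partial_tu+\varepsilon^{-1}v\cdot\nabla u-\varepsilon^{-2}Lu-Nu=\varepsilon^{-1}F.$$
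*Then, for either index set,*
$$\tfrac d{dt}[u]_1^2+c\varepsilon^{-2}[u]_{3/2}^2\lesssim\varepsilon^{-2}\|w^{1/2}u\|_{H^k}^2+[F]_{1/2}^2.\tag{21}$$

*Proof.* Apply $\partial^\alpha_\beta$, pair with $w^2\partial^\alpha_\beta u$, and use (8). The source and the transport commutator contribute at most
$$C\varepsilon^{-1}\Big(\|w^{1/2}\partial^\alpha_\beta F\|+\sum_{i:\,\beta_i>0}\|w^{1/2}\partial^{\alpha+e_i}_{\beta-e_i}u\|\Big)\|w^{3/2}\partial^\alpha_\beta u\|.$$
If $|\beta|=1$, the sum is bounded by $\|w^{1/2}u\|_{H^k}$. If $|\beta|\ge2$, its indices belong to $\mathcal I$ and have fewer $v$-derivatives.

In the contribution of $Nu$, integrate $(E+v\times B)\cdot\nabla_v\partial^\alpha_\beta u$ by parts in $v$. All remaining derivatives of $u$ have indices in $\mathcal I$, so this contribution is $O(\|(E,B)\|_{H^k}[u]_{3/2}^2)$.

Apply Young's inequality and sum with the weights $\eta^{|\beta|}$. For small $\eta$, the terms with fewer $v$-derivatives are absorbed. ∎

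**Local existence.** Lemma 6 supplies the estimates for the standard iteration (compare [8, 15]). Let $k\ge5$. Take the fields in $N$, the source $F=E\cdot v\sqrt M+\Gamma(f,f)$, and the current in Maxwell's equations from the previous iterate. On a time interval of length $c\varepsilon^2$, (7) and (21) show that the iteration preserves a small ball for the norm
$$\sup_t\|U\|_{X^k}+\varepsilon^{-1}\Big(\int[f]_{3/2}^2\,dt\Big)^{1/2},\qquad \mathcal I=\mathcal I_k.$$
Applied to differences, they show that it contracts in the same norm of order $k-1$. The constraints propagate. This gives a unique local solution, continuous in $X^k$, with a smallness threshold independent of $\varepsilon$.

**Proposition 7.** *Let $\ell\in\{5,6\}$, and let $\delta=\|U_0\|_{X^\ell}+\|U_0\|_{L^1}$ be small. Then the solution of (1) is global, and*
$$\|U(t)\|_{X^\ell}+\langle t\rangle^{3/8}\|U(t)\|_{X^{\ell-1}}\lesssim\delta.\tag{22}$$

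*Proof.* Let $\mu$ be the supremum of the left side of (22) on a compact interval of existence. By continuity, it suffices to prove $\mu\lesssim\delta+\mu^2$ when $\mu$ is small. Let $k\in\{\ell-1,\ell\}$.

*Step 1: reduction to $H^k$.* Apply Lemma 6 to $u=f$ with $\mathcal I_k$. By (7), $[F]_{1/2}\lesssim\|E\|_{H^k}+\mu[f]_{3/2}$. Interpolating the weight $w^{1/2}$ between $1$ and $w^{3/2}$, we get
$$\tfrac d{dt}[f]_1^2+c\varepsilon^{-2}[f]_1^2\lesssim\varepsilon^{-2}\|U\|_{H^k}^2 .$$
So $\|U\|_{X^k}$ inherits the bound and the decay rate of $\|U\|_{H^k}$. It remains to estimate the latter.

*Step 2: the energy inequality.* From now on $[\cdot]$ refers to $\mathcal I_k'$. Put
$$\mathcal A_k=\int\langle s\rangle^{2k}\langle\varepsilon s\rangle^{-2}a^2\,d\xi,\qquad 
\mathcal D_k=\mathcal A_k+\varepsilon^{-2}\big(\|w^{1/2}g\|_{H^k}^2+[g]_{3/2}^2\big).$$
By (12),
$$\mathcal A_k\gtrsim\|\nabla P_0f\|_{H^{k-1}}^2+\|\nabla E\|^2+\|\langle s\rangle^{k-1}\hat W\|_{L^2(s\ge1)}^2 .$$
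In particular, $\|P_0f\|_{L^\infty}^2\lesssim\mathcal A_k$.

Write $\Gamma=\Gamma(f,f)$ and $N_\alpha=\partial^\alpha(Nf)+(E+v\times B)\cdot\nabla_v\partial^\alpha f$. Then
$$\|w^{-1/2}\Gamma\|_{H^k}+[\Gamma]_{1/2}+\|w^{-1}Nf\|_{H^{k-1}}+\sum_{|\alpha|\le k}\|w^{-1/2}N_\alpha\|\lesssim\mu\mathcal D_k^{1/2}.\tag{23}$$
Indeed, by Leibniz' rule and (7), each term is bounded by products of an unweighted derivative of $U$ and a weighted derivative of $f=g+P_0f$. The first factor is controlled by $\mu$ and the second by $\mathcal D_k^{1/2}$. When $P_0f$ carries no $x$-derivative, we put it in $L^\infty$.

Apply $\partial^\alpha$ to (1) and pair with $\partial^\alpha U$. The collision term contributes $\varepsilon^{-1}(\partial^\alpha\Gamma,\partial^\alpha g)=O(\mu\mathcal D_k)$. The Lorentz term contributes $(N_\alpha,\partial^\alpha f)$, which is $O(\mu\mathcal D_k)$ if $\alpha\ne0$. For $\alpha=0$ it is
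$$\tfrac12(v\cdot Ef,f)\lesssim\mu\mathcal D_k+\|(E,P_0f)\|_{L^3}^3\lesssim\mu\mathcal D_k+\|U\|^{3/2}\mathcal D_k^{3/4}.$$

Next, $g$ satisfies the equation of Lemma 6 with
$$F=P_0(v\cdot\nabla g)-P_1(v\cdot\nabla P_0f)+\Gamma+\varepsilon(P_1NP_0f-P_0Ng).$$
The same product estimates give $[F]_{1/2}\lesssim\|\nabla f\|_{H^{k-1}}+\mu\mathcal D_k^{1/2}$.

These bounds, together with (19) and (21), give
$$\begin{aligned}
\tfrac d{dt}\|U\|_{H^k}^2+c\varepsilon^{-2}\|w^{1/2}g\|_{H^k}^2&\lesssim\mu\mathcal D_k+\|U\|^{3/2}\mathcal D_k^{3/4},\\
\tfrac d{dt}\textstyle\int\langle s\rangle^{2k}I\,d\xi+\tfrac12\mathcal A_k&\lesssim\varepsilon^{-2}\|g\|_{H^k}^2+\mu^2\mathcal D_k,\\
\tfrac d{dt}[g]_1^2+c\varepsilon^{-2}[g]_{3/2}^2&\lesssim\varepsilon^{-2}\|w^{1/2}g\|_{H^k}^2+\mathcal A_k+\mu^2\mathcal D_k .
\end{aligned}$$
Add them with weights $1,\eta_1,\eta_1^2$ for a small $\eta_1>0$, and use Young's inequality. We obtain a functional $\mathcal E_k\approx\|U\|_{H^k}^2+[g]_1^2$ with
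$$\mathcal E_k'+c\mathcal D_k\lesssim\|U\|^6\lesssim\mu^6\langle t\rangle^{-9/4}.\tag{24}$$

*Step 3: low frequencies.* Let $r=|\widehat{Nf}|+|\hat\Gamma|$. By (7) and the product estimates,
$$\|r\|_{L^\infty_\xi}+\|\langle s\rangle^{\ell-2}r\|_{L^2_\xi}\lesssim\|U\|_{X^{\ell-1}}^2\le\mu^2\langle t\rangle^{-3/4}.\tag{25}$$
By linearity of (15), split $\hat U$ into the contributions of the datum, of $Nf$, and of $\Gamma$. Use Lemma 5 for the first two. For the third, use (20) with $h_1=0$. For $s\le1$ this gives
$$|\hat U|\lesssim\delta e^{-cs^4t}+\mu^2\,p_t*\langle t\rangle^{-3/4}+\mu^2\big(e^{-cs^4t}*\langle t\rangle^{-3/2}\big)^{1/2}.$$
Hence, by (10),
$$\|s^i\hat U\|_{L^2(s\le1)}\lesssim(\delta+\mu^2)\langle t\rangle^{-\frac38-\frac i4},\qquad i=0,1.\tag{26}$$

*Step 4: closing the estimate.* By (24), $\mathcal E_\ell+\int_0^t\mathcal D_\ell\lesssim\delta^2+\mu^6$. Also $\mathcal E_{\ell-1}\lesssim\mathcal D_\ell+\|\hat U\|_{L^2(s\le1)}^2$. Therefore
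$$\big((1+t)\mathcal E_{\ell-1}\big)'\lesssim\mathcal D_\ell+(\delta+\mu^2)^2\langle t\rangle^{-3/4}.$$
Integration gives $\mathcal E_{\ell-1}\lesssim(\delta+\mu^2)^2\langle t\rangle^{-3/4}$. By Step 1, $\mu\lesssim\delta+\mu^2$. ∎

## 5. The limit system

The leading source in (17) is $Q(W)=PNf-J\Gamma(u,u)$, where $u=P_0f$. Since $\sqrt M\,Nf=-(E+v\times B)\cdot\nabla_v(\sqrt Mf)$, we have
$$PNf=(0,\ nE+m\times B,\ \gamma m\cdot E,\ 0,\ 0).$$
Also $J\Gamma(u,u)=\frac12P_0(v\cdot\nabla)P_1(u^2/\sqrt M)$. The Gaussian moments
$$\big(u^2/\sqrt M,P_1(v_iv_j\sqrt M)\big)=2m_im_j-\tfrac23|m|^2\delta_{ij},\qquad\big(u^2/\sqrt M,P_1(v_i\chi)\big)=\tfrac{10}3qm_i$$
then give $Q=(0,Q_m,Q_q,0,0)$, where
$$Q_m=nE+m\times B-\operatorname{div}(m\otimes m)+\tfrac13\nabla|m|^2,\qquad Q_q=\gamma m\cdot E-\tfrac53\operatorname{div}(qm).\tag{27}$$

The first line of (2) says that $V=\Pi V$. Given this, apply $\vartheta$ and $\Omega$ to $\partial_tV+DV-Q(V)$. The results vanish exactly when the third line of (2) and the curl of the second line hold. Since $\Pi D\Pi=\bar D\Pi$, problem (2)–(3) is therefore equivalent to
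$$V=e^{-t\bar D}\Pi W_0+e^{-t\bar D}*\Pi Q(V),\qquad W_0=PU_0.\tag{28}$$

For $V=\Pi V$, the first line of (2) gives
$$nE+m\times B=\operatorname{div}(E\otimes E+B\otimes B)-\tfrac12\nabla(|E|^2+|B|^2),\qquad Q_q=-\operatorname{div}(\vartheta m).$$
The projection $\Pi$ annihilates gradients in the $m$-component. So $\Pi Q(V)=\mathcal B(V,V)$, where
$$\mathcal B(V,\tilde V)=\Pi\big(0,\ \operatorname{div}(E\otimes\tilde E+B\otimes\tilde B-m\otimes\tilde m),\ -\operatorname{div}(\vartheta\tilde m),\ 0,\ 0\big).$$

By the table, $|\Pi_j\hat{\mathcal B}|\lesssim\sqrt{b_j}\,|\widehat{V\otimes\tilde V}|$. Moreover, $\sqrt{b_j}\,e^{-b_jt}\lesssim t^{-1/2}e^{-c\zeta^4t}$. Write $\|F\|_{\mathbb F}=\|\hat F\|_{L^1_\xi}$, a norm that dominates $\|F\|_{L^\infty}$. Splitting at $s=1$, we find, for $k\ge2$,
$$\begin{aligned}
\|e^{-t\bar D}\mathcal B(V,\tilde V)\|_{H^k}&\lesssim t^{-1/2}\langle t\rangle^{-3/8}\|V\|_{H^k}\|\tilde V\|_{H^k},\\
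\|e^{-t\bar D}\mathcal B(V,\tilde V)\|_{\mathbb F}&\lesssim t^{-1/2}\langle t\rangle^{-3/8}\|V\|_{\mathbb F}\|\tilde V\|_{H^2}.
\end{aligned}\tag{29}$$
The two norms on the right of the second line may be exchanged.

**Proposition 8.** *If $k\ge2$ and $\|U_0\|_{L^1\cap H^k}$ is small, then (2)–(3) has a unique solution in $C([0,\infty);H^k)$, and $\|V(t)\|_{H^k}\lesssim\langle t\rangle^{-3/8}\|U_0\|_{L^1\cap H^k}$.*

*Proof.* By (10), the linear term of (28) satisfies this bound. We have $(t^{-1/2}\langle t\rangle^{-3/8})*\langle t\rangle^{-3/4}\lesssim\langle t\rangle^{-5/8}$. So by (29), the right side of (28) is a contraction on a small ball of functions $V=\Pi V$ for the norm $\sup_t\langle t\rangle^{3/8}\|V\|_{H^k}$. Uniqueness follows from (29) on successive short intervals. ∎

## 6. Proof of Theorem 1

We use Proposition 7 with $\ell=6$, so $\mu\lesssim\delta$. Call a term *negligible* if its Fourier transform is $O(\varepsilon\delta\langle t\rangle^{-5/8})$ in $L^1_\xi$. Put $S(t)=e^{t(A/\varepsilon-\bar D)}$, so that $O_\varepsilon=S(t)(1-\Pi)W_0$.

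By Section 3.1, $s|S(t)|\lesssim\langle s\rangle p_t$. Also $|S(t)Z|\lesssim p_t|Z|$ when the $B$-component of $Z$ vanishes. The last bound in (10) gives the following rule.

**(R)** *If $\|F(t)\|_{L^1\cap H^{i+2}}\lesssim\delta(\varepsilon\langle t\rangle^{-3/4}+e^{-ct/\varepsilon^2})$, then any term whose Fourier transform is $O(\langle s\rangle^ip_t*|\hat F|)$ is negligible.*

### Step 1. High frequencies and the microscopic part

For $s\ge1$, (12) gives $d\gtrsim|\hat f|^2+\langle\varepsilon s\rangle^{-2}\Phi$. So (20) becomes $\Phi'+c\langle\varepsilon s\rangle^{-2}\Phi\lesssim r^2$. Integrate this inequality, and use (25) together with
$$\langle\varepsilon s\rangle^{-5/2}e^{-ct\langle\varepsilon s\rangle^{-2}}\lesssim\langle t\rangle^{-5/4}.$$
We get $\|s^4\langle\varepsilon s\rangle^{-5/4}\hat U\|_{L^2(s\ge1)}\lesssim\delta\langle t\rangle^{-5/8}$. Combining this with (26), and using Cauchy–Schwarz on $\varepsilon s\ge1$, we obtain
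$$\|s\langle s\rangle^3\hat U\|_{L^2(\varepsilon s\le1)}+\varepsilon^{-1}\|\hat U\|_{L^1(\varepsilon s\ge1)}\lesssim\delta\langle t\rangle^{-5/8}.\tag{30}$$

Pairing the Fourier transform of (1) with $\hat g$ gives
$$|\hat g|\lesssim e^{-ct/\varepsilon^2}|\hat g_0|+\varepsilon^{-1}e^{-ct/\varepsilon^2}*(s|\hat U|+r).$$
Hence, by (22), (25) and (30),
$$\|g\|_{H^4}\lesssim\delta\big(\varepsilon\langle t\rangle^{-3/8}+e^{-ct/\varepsilon^2}\big),\tag{31}$$
$$\|\langle s\rangle^3\hat g\|_{L^2(\varepsilon s\le1)}+\|g\|_{\mathbb F}\lesssim\varepsilon\delta\langle t\rangle^{-5/8}+e^{-ct/\varepsilon^2}\|g_0\|_{H^3}.\tag{32}$$

### Step 2. The fluid equation

We claim that
$$W-S(t)W_0-S*Q(W)\quad\text{is negligible.}\tag{33}$$

On $\varepsilon s\ge1$, each of the three terms is negligible. For $W$ this is (30). For the other two, use $|S(t)|\le\varepsilon s|S(t)|\lesssim\varepsilon\langle s\rangle p_t$, and then (10) and (R).

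On $\varepsilon s\le1$, equation (17) shows that the Fourier transform of the expression in (33) is
$$-\varepsilon\mathcal C\hat U+\varepsilon S(t)\mathcal C\hat U_0+S*\big(\varepsilon\mathcal C\widehat{Nf}-J\hat\Gamma_1\big)+S*\rho,\qquad\Gamma_1=\Gamma(g,f)+\Gamma(P_0f,g).$$
Recall that $|\mathcal CZ|+|JZ|\lesssim s|w^{-1}Z|$. The first term is negligible by (30), and the second by (10). The third is negligible by (R) with $i=1$: by (7), (22) and (31), both $\varepsilon Nf$ and $w^{-1}\Gamma_1$ satisfy its hypothesis.

For the last term, (18) and $\omega_{\rm mag}=0$ give
$$|S(t)\rho|\lesssim t^{-1/2}\langle s\rangle p_t\,(|\hat g|+\varepsilon s|\hat U|).$$
By Cauchy–Schwarz in $\xi$, (10), (30) and (32),
$$\|S*\rho\|_{L^1(\varepsilon s\le1)}\lesssim\delta\,\big(t^{-1/2}\langle t\rangle^{-5/8}\big)*\big(\varepsilon\langle t\rangle^{-5/8}+e^{-ct/\varepsilon^2}\big)\lesssim\varepsilon\delta\langle t\rangle^{-5/8}.$$
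For the exponential we used $\langle t\rangle\lesssim\langle t-\tau\rangle\langle\tau\rangle$ and $t^{-1/2}*e^{-ct/\varepsilon^2}\lesssim\varepsilon$. This proves (33).

### Step 3. The waves

For $l\in\{0,1,2\}$ and $k>3/2$, we claim that
$$\|S(t)(1-\Pi)F\|_{L^\infty}\lesssim\langle t/\varepsilon\rangle^{-\theta}\|F\|_{W^{l,1}\cap H^k},\qquad\theta=\frac32\cdot\frac{k-3/2}{k+1-l}.\tag{34}$$

If $\omega_j\ne0$, then $\Pi_j$ is $\frac12(A/(i\omega_j)-A^2/\omega_j^2)$ times the longitudinal or transverse projection. The latter is homogeneous of degree $0$ in $\xi$. Hence $|\partial_\xi^\alpha(e^{-b_jt}\Pi_j)|\lesssim s^{-|\alpha|}$, uniformly in $t$. So the dyadic pieces of this multiplier have uniformly bounded $L^1$ kernels.

Put $\tau=t/\varepsilon$. By (9) and Bernstein's inequalities, the left side of (34) is at most
$$C\sum_{\lambda\in2^{\mathbb Z}}\min\big(\tau^{-3/2}\langle\lambda\rangle^{5/2-l},\ \lambda^{3/2}\langle\lambda\rangle^{-k}\big)\,\|F\|_{W^{l,1}\cap H^k}.$$
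The sum is bounded for all $\tau$. For $\tau\ge2$, the terms with $\lambda\le1$ contribute $O(\tau^{-3/2}\ln\tau)$. The others contribute $O(\tau^{-\theta})$, by splitting at $\lambda^{k+1-l}=\tau^{3/2}$. Since $\theta<3/2$, this proves (34).

Take $(l,k)=(2,4)$, so that $\theta=5/4$. Since $\|Q(W)\|_{W^{2,1}\cap H^4}\lesssim\|W\|_{H^5}^2$, we get
$$\|S*(1-\Pi)Q(W)\|_{L^\infty}\lesssim\delta^2\langle t/\varepsilon\rangle^{-5/4}*\langle t\rangle^{-3/4}\lesssim\varepsilon\delta^2\langle t\rangle^{-3/4}.$$
Together with (33), this gives
$$\|(1-\Pi)W-O_\varepsilon\|_{L^\infty}\lesssim\varepsilon\delta\langle t\rangle^{-5/8}.$$

### Step 4. The slow part

Let a prime denote differentiation along the linear flow $W'=AW$. Substituting (11) in (27) gives
$$Q_m=(nm)'+m\times\Omega+\gamma n\nabla\vartheta+\text{a gradient},\qquad Q_q=\Big(\frac\gamma2|m|^2+\frac5{6\gamma}q^2\Big)'-m\cdot\nabla\vartheta .$$
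Put
$$G(\tilde W,W)=(0,\ \tilde m\times\Omega+\gamma\tilde n\nabla\vartheta,\ -\tilde m\cdot\nabla\vartheta,\ 0,\ 0).$$
It depends on its second argument only through $\Pi W$.

Let $A^{-1}=\sum_{\omega_j\ne0}\Pi_j/(i\omega_j)$. This multiplier is bounded, because $|\omega_j|\ge1$. Define a symmetric bilinear map $\Theta$ by
$$\Theta(W,W)=\Big(0,\ nm,\ \frac\gamma2|m|^2+\frac5{6\gamma}q^2,\ 0,\ 0\Big)+G(A^{-1}W,W).$$
We have $G(A^{-1}W,W)'=G((1-\Pi)W,W)$. Since $A\Pi=0$, we also have $\Pi Q(\Pi W)=\Pi G(\Pi W,W)$. This gives the exact identity
$$\Pi Q(W)-\Pi Q(\Pi W)=2\Pi\Theta(W,AW).\tag{35}$$

By (16), $AW=\varepsilon\partial_tW-Z$, where $Z=PTg+\varepsilon PNf$. Write $\Theta(t)=\Theta(W(t),W(t))$. After integration by parts in time, the convolution of (35) with $e^{-t\bar D}$ equals
$$\varepsilon\Pi\Theta(t)-\varepsilon e^{-t\bar D}\Pi\Theta(0)-e^{-t\bar D}*\big(\varepsilon\bar D\Pi\Theta(t)+2\Pi\Theta(W,Z)\big).$$
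The map $\Theta$ has no $B$-component, and for $k\ge2$,
$$\|\Theta(W,Z)\|_{L^1\cap H^k}\lesssim\|W\|_{H^{k+1}}\|Z\|_{H^{k+1}}.$$
So $\|\Theta(t)\|_{L^1\cap H^4}\lesssim\delta^2\langle t\rangle^{-3/4}$, and the first two terms are negligible. The integral terms are negligible by (R), with $i=2$ for $\varepsilon\Theta(t)$ and $i=0$ for $\Theta(W,Z)$. For the latter we use (25) and (31) to bound $\|Z\|_{H^3}$.

Now apply $\Pi$ to (33). We find that $\Pi W$ solves (28) up to a negligible term. By (29), the function $\phi(t)=\|\Pi W-V\|_{\mathbb F}$ satisfies
$$\phi\lesssim\varepsilon\delta\langle t\rangle^{-5/8}+\delta\,\big(t^{-1/2}\langle t\rangle^{-3/8}\big)*\big(\langle t\rangle^{-3/8}\phi\big).$$
Multiply by $\langle t\rangle^{5/8}$ and take the supremum over a bounded interval. Since $(t^{-1/2}\langle t\rangle^{-3/8})*\langle t\rangle^{-1}\lesssim\langle t\rangle^{-5/8}$, the last term is absorbed for small $\delta$. Hence $\phi\lesssim\varepsilon\delta\langle t\rangle^{-5/8}$.

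### Step 5. Conclusion

We have
$$U_\varepsilon-V-O_\varepsilon=g+\big((1-\Pi)W-O_\varepsilon\big)+(\Pi W-V).$$
So (6) follows from (32) and Steps 3 and 4.

For well-prepared data, $g_0=0$ and $O_\varepsilon=0$, which gives (a). For (b) and (c), note that $e^{-ct/\varepsilon^2}\lesssim(1+t/\varepsilon)^{-1}$, and apply (34) to $F=W_0$. The choices $(l,k)=(0,6)$, $(0,13/2)$ and $(1,6)$ give $\theta=27/28$, $1$ and $9/8$ respectively. ∎

## 7. Proof of Theorem 2

Take $U_0=(m_0\cdot v\sqrt M,0,0)$, where $m_0\in L^1\cap H^k$ is small and curl-free. Then $\vartheta=\Omega=0$ and the Leray projection of $m_0$ vanishes, so $V=0$ under either convention.

Let $\omega=(1+5s^2/3)^{1/2}$. By the table, the $m$-component of $O_\varepsilon(\varepsilon\tau)$ is $e^{-\varepsilon\tau b}\cos(\tau\omega)m_0$, where $b$ is the Langmuir damping rate. By (6) and dominated convergence, for each $\tau>0$,
$$\liminf_{\varepsilon\to0}\|U_\varepsilon(\varepsilon\tau)\|_{L^\infty}\ge\|\cos(\tau\omega)m_0\|_{L^\infty}.$$

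We show that the norm of $\cos(\tau\omega)$, from curl-free fields in $L^1\cap H^k$ to $L^\infty$, is at least $c\tau^{-\theta_k}$ along a sequence $\tau\to\infty$. The uniform boundedness principle then gives an $m_0$ with $\sup_{\tau\ge1}\tau^\theta\|\cos(\tau\omega)m_0\|_{L^\infty}=\infty$. A small multiple of its real or imaginary part proves the theorem.

For large dyadic $\lambda$, define $\tau$ and $\psi$ by
$$\tau^{3/2}=\lambda^{k+1},\qquad\hat\psi=\varphi(s/\lambda)e^{-i\tau\omega}.$$
Then $2\cos(\tau\omega)\hat\psi=\varphi(s/\lambda)(1+e^{-2i\tau\omega})$. By scaling and (9),
$$\|\cos(\tau\omega)\nabla\psi\|_{L^\infty}\ge c\lambda^4-C\lambda^{7/2}\tau^{-3/2}\gtrsim\lambda^4,\qquad\|\nabla\psi\|_{H^k}\lesssim\lambda^{k+5/2}.$$

To bound the $L^1$ norm, put $c_*=\sqrt{5/3}$ and $\varrho=\tau/\lambda^2\in[1,\tau]$, and define
$$h(s)=s\,\varphi(s/\lambda)e^{-i\tau(\omega-c_*s)},\qquad H(y)=\int_0^\infty e^{iys}h(s)\,ds .$$
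Since $\omega-c_*s=(\omega+c_*s)^{-1}$, we have $|h^{(j)}|\lesssim\lambda\varrho^j$ for $j\le2$. Plancherel's theorem gives $\|\langle y/\varrho\rangle^2H\|_{L^2(\mathbb R)}\lesssim\lambda^{3/2}$.

By radial Fourier inversion, $|x|\psi(x)$ is a constant multiple of $H(|x|-c_*\tau)-H(-|x|-c_*\tau)$. Therefore
$$\|\psi\|_{L^1}\lesssim\int_{\mathbb R}(\tau+|y|)|H(y)|\,dy\lesssim\tau\varrho^{1/2}\lambda^{3/2}=\lambda^{k+3/2}.$$
Bernstein's inequality gives $\|\nabla\psi\|_{L^1}\lesssim\lambda^{k+5/2}$. Testing on $\nabla\psi$, the operator norm is thus at least $c\lambda^{3/2-k}=c\tau^{-\theta_k}$. ∎
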